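# Coherence for Free in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallo and Harper proved, in cubical type theory extended with parametricity primitives, that a polymorphic pointed endofunction of an iterated smash product is the identity or a constant. We determine the whole homotopy type of the polymorphic functions between any two smash words, and prove the same classification for the closed terms of plain homotopy type theory, with no primitives added. It follows that the smash product satisfies all higher coherences in plain homotopy type theory, in an essentially unique way. More generally, every operator on pointed types built from variables by pair types, identity types and pushouts extends uniquely to an ∞-functor. The closed polymorphic functions between two such operators are exactly the ∞-natural transformations.

## Introduction

A proof of an equation in homotopy type theory is an object about which further equations can be asked. An associativity law calls for a pentagon, the pentagon calls for a three-dimensional cell, and so on without end. For operations defined by higher inductive types, each step is an induction with more cases than the last. This paper shows that, for a large class of operations, the coherences can be obtained from the fact that the operations were *defined in type theory* at all.

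### Coherence for the smash product

The standard test case is the smash product of pointed types. Brunerie [Bru16] needed it to be 1-coherently symmetric monoidal, that is, coherent as far as the pentagon and hexagon. After partial solutions by van Doorn [vD18] and Brunerie [Bru18], this was proved by Ljungström [Lju24]. To our knowledge it is the highest level reached without extending the type theory.

Cavallo and Harper [CH21] go further by adding primitives for internal parametricity. Their Theorem 3.29 says that every element of
$$\textstyle\prod_{A_1,\dots,A_n:\mathcal U_*}\,(A_1\wedge\dots\wedge A_n\to_* A_1\wedge\dots\wedge A_n)$$
is the identity or the constant function. Their theory refutes excluded middle, however, and they leave open whether the resulting coherences hold in non-parametric type theory. Cavallo [Cav21] later transferred such results to a non-parametric mode of a larger, modal theory.

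### Closed terms

Without the primitives, the statement above contradicts excluded middle (Remark 4.7). But a coherence problem never involves an arbitrary element of the displayed type. It involves terms that have been written down, and Reynolds' abstraction theorem [Rey83] applies to those. If we solve the problem by another closed term, the abstraction theorem applies again at the next level.

The natural object of study is therefore the *space of closed terms* $|T|$ of a type $T$. Its points are closed terms, its paths are closed identifications, and so on. To compute it we need an abstraction theorem for univalent type theory with pushouts; Uemura's [Uem17] covers only constant higher inductive types. We also need a class of types that is closed under both pushouts and identity types, and on which parametricity amounts to a Yoneda lemma. We call these types *positive*.

### Contributions

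Write $\mathsf P$ for parametric cubical type theory and $\mathsf H$ for plain homotopy type theory with pushouts.

**Classification (Theorem 4.1).** Let $w$ and $v$ be smash products of type variables, with any bracketing and any repetitions. The polymorphic pointed functions from $w$ to $v$ form a set. It consists of the constant function and one function for each variable-preserving surjection from the factors of $v$ to the factors of $w$. This holds internally in $\mathsf P$, and for the space of closed terms in $\mathsf H$. Cavallo and Harper's theorem is the statement about points, in $\mathsf P$, for $w=v$ without repetitions.

**Coherence (Corollary 4.3 and Theorem 5.1).** In $\mathsf H$, every coherence problem for the smash product has a solution, in every dimension, whatever closed terms were chosen at earlier stages. Pointed types form a symmetric monoidal ∞-category in the syntactic ∞-category of $\mathsf H$, and the space of such structures with the prescribed underlying operations is contractible.

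**Naturality (Theorem 5.3).** In $\mathsf H$, every positive operator on pointed types is an ∞-functor in an essentially unique way. Forgetting naturality is an equivalence from the space of ∞-natural transformations to the space of closed polymorphic functions.

We also prove that the map in Cavallo and Harper's Graph Lemma is invertible, as they expected (Corollary 4.6).

The results about $\mathsf H$ are metatheorems: they supply closed terms in each dimension. We do not express the whole tower by a single type of $\mathsf H$.

### Outline

Section 1 isolates the relational structure that the two theories share. Section 2 extends it to pushouts, and Section 3 proves the Yoneda lemma for positive families. Section 4 classifies functions out of smash products. Up to that point we treat both theories together. Section 5 derives the ∞-categorical results for $\mathsf H$, and Section 6 discusses related and future work.

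## 1. Two type theories

### 1.1 Spaces of terms

The theory $\mathsf P$ is that of [CH21, §§1–2], with pushouts as higher inductive types. The theory $\mathsf H$ is intensional Martin-Löf type theory with Π-, Σ- and unit types (all with η), identity types, $0$, $\mathbb N$, a hierarchy of univalent universes, and pushouts. As in [UF13, §6.8], the pushout eliminator computes judgmentally on $\mathsf{inl}$ and $\mathsf{inr}$, and up to an identification on $\mathsf{glue}$.

We write $=$ for path or identity types and $\equiv$ for exact equality. We fix a universe $\mathcal U$ and write $\mathcal U_*$ for its pointed types. Coproducts are pushouts over $0$. We put $X_+:=1+X$, based at the new point, and $S^0:=1_+$.

In $\mathsf H$ we use the following result.

**Fact 1.1** ([AKL15, Theorem 3.2.5], [Kap17]). *The closed types and functions of $\mathsf H$ form a fibration category. Its localization $\mathcal C$ at the equivalences is an ∞-category with finite limits, given by the type-theoretic homotopy limits, and with exponentials, given by function types. The morphisms of the homotopy category $h\mathcal C$ are closed functions modulo closed homotopies.*

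Put $|T|:=\mathrm{Map}_{\mathcal C}(1,T)$. Then $\pi_0|T|$ is the set of closed terms modulo closed identifications, and $|t=t'|$ is the space of paths from $t$ to $t'$. The functor $|{-}|$ preserves finite limits, the fibre of $|\sum_T B|\to|T|$ over $t$ is $|B(t)|$, and $\mathrm{Map}_{\mathcal C}(X,Y)\simeq|X\to Y|$.

In $\mathsf P$ we put $|T|:=T$ and read arguments about $|T|$ internally. There, a "closed" term may depend on an arbitrary ambient context. A statement about all closed terms can thus be applied to a variable.

In both theories, a family or term is understood to be closed apart from its displayed variables, and a property of a family is understood to have a closed proof.

**Definition 1.2.** A closed function $T\to T'$ is a *weak equivalence* if it induces an equivalence $|T|\to|T'|$.

In $\mathsf P$, a weak equivalence is simply an equivalence.

### 1.2 Lines

Each theory assigns to a closed type $\Gamma$ a type-valued relation $\Gamma^R$ on $\Gamma$. A *line* in $\Gamma$ is a triple $\gamma=(\gamma_0,\gamma_1,\gamma^R)$ with $\gamma^R:\Gamma^R(\gamma_0,\gamma_1)$.

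To a family $A$ over $\Gamma$ and a line $\gamma$, the theory assigns a relation $A^R_\gamma$ between $A(\gamma_0)$ and $A(\gamma_1)$. We write
$$\overline A_\gamma:=\textstyle\sum_{a_0,a_1}A^R_\gamma(a_0,a_1),\qquad \partial_\varepsilon:\overline A_\gamma\to A(\gamma_\varepsilon)\quad(\varepsilon\in\{0,1\}),$$
and abbreviate $\partial_\varepsilon a$ to $a_\varepsilon$. A closed term $t:\prod_\Gamma A$ yields $\overline t_\gamma:\overline A_\gamma$ with endpoints $t(\gamma_0)$ and $t(\gamma_1)$. These operations commute with substitution. We omit $\gamma$ when it is fixed.

We use the following properties.

- **(R1)** $(\sum_A B)^R((a_0,b_0),(a_1,b_1))\simeq\sum_{r:A^R(a_0,a_1)}B^R_{(a_0,a_1,r)}(b_0,b_1)$, and $\overline 1$ is contractible.
- **(R2)** $(\prod_A B)^R(f_0,f_1)\simeq\prod_{a:\overline A}B^R_a(f_0a_0,f_1a_1)$.
- **(R3)** For terms $a,b$ of $A$, there is an equivalence $\omega\mapsto\omega^\sharp$ from $\overline{a=b}$ to $\overline a=\overline b$. It turns $\partial_\varepsilon$ into $\mathsf{ap}_{\partial_\varepsilon}$ and $\overline{\mathsf{refl}}$ into $\mathsf{refl}$.
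- **(R4)** Given $A_0,A_1:\mathcal U$ and $R:A_0\to A_1\to\mathcal U$, one can construct a line in $\mathcal U$ from $A_0$ to $A_1$ along which the tautological family has a relation equivalent to $R$.

In $\mathsf P$ we take $A^R_\gamma:=\mathsf{Bridge}_{\boldsymbol x.A(\gamma@\boldsymbol x)}$. Thus $\overline A$ is the type of terms of $A$ depending on a bridge variable. We write $\lambda\boldsymbol x.M$ and $a@\boldsymbol x$ for its abstraction and application. Properties (R1) and (R3) hold by moving abstractions past pairs and path abstractions. Property (R2) is [CH21, Proposition 2.2], and (R4) is given by $\mathsf{Gel}$-types.

In $\mathsf H$ we take the binary parametricity translation [BJP12]. For the fragment without pushouts, including univalence, this is an interpretation of the theory [Shu15, Uem17]. It translates an identity type to the type of dependent paths in the relation, and $\mathcal U$ to $\lambda A_0A_1.(A_0\to A_1\to\mathcal U)$. So (R1)–(R4) hold. The next section supplies the clauses for pushouts.

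## 2. Lines in pushouts

**Theorem 2.1.** *The parametricity translation extends to all of $\mathsf H$. In both $\mathsf P$ and $\mathsf H$, let $W$ be the pushout of a span $A\xleftarrow{f}C\xrightarrow{g}B$ of families. Along any line, the cocone $(\overline{\mathsf{inl}},\overline{\mathsf{inr}},\overline{\mathsf{glue}}{}^\sharp)$ exhibits $\overline W$ as the pushout of $\overline A\leftarrow\overline C\to\overline B$.*

### 2.1 With the primitives

*Proof of Theorem 2.1 for $\mathsf P$.* All the types depend on a bridge variable $\boldsymbol x$.

First, suppose that $D$ is a family over $C$ whose fibres are contractible when $\boldsymbol x$ is an endpoint. Then the relations $D^R_c(d_0,d_1)$ are equivalent to their total types $\overline D_c$, and the same is true of $\prod_C D$. By (R2), pointwise application is therefore an equivalence
$$\overline{\textstyle\prod_C D}\;\simeq\;\textstyle\prod_{c:\overline C}\overline D_c. \tag{2.1}$$

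Given a type $Z$, put $Y:=\mathsf{Gel}_{\boldsymbol x}(1,1,\_.\_.Z)$. Its endpoints are contractible and $\overline Y\simeq Z$. So it suffices to test the universal property of $\overline W$ against $\overline Y$. Consider the square
$$\begin{array}{ccc}
\overline{W\to Y}&\longrightarrow&\overline{\mathsf{Cocone}(A,B,C;Y)}\\
\downarrow&&\downarrow\\
(\overline W\to\overline Y)&\longrightarrow&\mathsf{Cocone}(\overline A,\overline B,\overline C;\overline Y).
\end{array}$$
The horizontal maps precompose with the cocones, and the vertical maps are pointwise application. The square commutes exactly: both routes send $h$ to the cocone with components
$$\lambda a.\lambda\boldsymbol x.(h@\boldsymbol x)(\mathsf{inl}(a@\boldsymbol x)),\qquad \lambda b.\lambda\boldsymbol x.(h@\boldsymbol x)(\mathsf{inr}(b@\boldsymbol x)),\qquad \lambda c.\lambda^{\mathbb I}y.\lambda\boldsymbol x.(h@\boldsymbol x)(\mathsf{glue}(c@\boldsymbol x,y)).$$

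The operation $\overline{(-)}$ preserves composites, identities and, by (R3), homotopies. It therefore preserves equivalences, and the top map is an equivalence by the universal property of $W$. The left map is an instance of (2.1). The right map is an equivalence by (R1), three instances of (2.1), and (R3); the third instance applies because path types of $Y$ have contractible endpoints. Hence the bottom map is an equivalence. ∎

### 2.2 Without the primitives

*Proof of Theorem 2.1 for $\mathsf H$.* We must translate the type former, the constructors, the eliminator and the computation rule for $\mathsf{glue}$, and preserve the two judgmental equations. We are given two spans, with pushouts $W_0$ and $W_1$, and relational data between them. Everything below is a term in these data, and so is stable under substitution.

*The type and its point constructors.* Let $Q$ be the pushout of $\overline A\leftarrow\overline C\to\overline B$. Let $\pi_\varepsilon:Q\to W_\varepsilon$ be induced by the endpoint maps. Define
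$$W^R(p_0,p_1):=\textstyle\sum_{q:Q}(\pi_0q=p_0)\times(\pi_1q=p_1),\qquad \mathsf{inl}^R(a):=(\mathsf{inl}\,a,\mathsf{refl},\mathsf{refl}),$$
and define $\mathsf{inr}^R$ likewise.

The map $j:Q\to\overline W$ sending $q$ to $(\pi_0q,\pi_1q,(q,\mathsf{refl},\mathsf{refl}))$ is an equivalence. It satisfies $j(\mathsf{inl}\,a)\equiv\overline{\mathsf{inl}}\,a$ and $j(\mathsf{inr}\,b)\equiv\overline{\mathsf{inr}}\,b$. For any family $E$ over $\overline W$, path induction extends a section of $E\circ j$ to a section of $E$ that agrees with it judgmentally along $j$. So $\overline W$ has the elimination and computation rules of a pushout for the cocone $(\overline{\mathsf{inl}},\overline{\mathsf{inr}},\mathsf{ap}_j\circ\mathsf{glue})$.

*The path constructor.* For $c:\overline C$, the computation rule for $\pi_\varepsilon$ identifies $\mathsf{ap}_{\partial_\varepsilon}(\mathsf{ap}_j(\mathsf{glue}\,c))$ with $\mathsf{glue}\,c_\varepsilon$. By (R3) we obtain an element $\mathsf{glue}^R(c)$ relating $\mathsf{glue}\,c_0$ to $\mathsf{glue}\,c_1$, together with an identification
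$$\overline{\mathsf{glue}}(c)^\sharp=\mathsf{ap}_j(\mathsf{glue}\,c).$$
Changing the path component of a cocone by a homotopy does not affect the rules just established. They therefore hold for the cocone in the statement.

*The eliminator.* Suppose we have related motives $(D_0,D_1,D^R)$, point clauses $(l_0,l_1,l^R)$ and $(r_0,r_1,r^R)$, and path clauses $(h_0,h_1,h^R)$. Let $s_\varepsilon$ be the section of $D_\varepsilon$ that they define, with computation witness
$$\beta_\varepsilon(c):\mathsf{apd}(s_\varepsilon,\mathsf{glue}\,c)=h_\varepsilon(c).$$
Put $E(p):=D^R_p(s_0p_0,s_1p_1)$ for $p:\overline W$. The translated eliminator must be a section of $E$.

Let $\omega$ be a line of identifications from $p$ to $p'$, and let $e:E(p)$ and $e':E(p')$. These give lines $(s_0p_0,s_1p_1,e)$ and $(s_0p'_0,s_1p'_1,e')$ in $D$. Translate the type of dependent paths over $\omega$ between these two lines, and let $Z(\omega,e,e')$ be the resulting relation at the endpoints $\mathsf{apd}(s_0,\omega_0)$ and $\mathsf{apd}(s_1,\omega_1)$. We claim there are equivalences
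$$\psi:(e=^E_{\omega^\sharp}e')\simeq Z(\omega,e,e')$$
such that $\psi(\mathsf{apd}(\sigma,\omega^\sharp))=\mathsf{apd}^R(\sigma,\omega)$ for every section $\sigma$ of $E$.

By (R3), the type of pairs $(p',\omega)$ is contractible with centre $(p,\overline{\mathsf{refl}})$, so it suffices to treat that case. There transport and $\mathsf{apd}$ compute, and so do their translations. Both types become $e=e'$ and both distinguished elements become $\mathsf{refl}$. This proves the claim.

Transport $h^R(c)$ backwards along $\beta_0(c_0)$ and $\beta_1(c_1)$ to obtain
$$z(c):Z\big(\overline{\mathsf{glue}}(c),\,l^R(\overline fc),\,r^R(\overline gc)\big).$$
Define $\sigma$ by elimination on $\overline W$, with clauses $l^R$, $r^R$ and $\psi^{-1}(z(c))$. Then $\sigma(\overline{\mathsf{inl}}\,a)\equiv l^R(a)$ and $\sigma(\overline{\mathsf{inr}}\,b)\equiv r^R(b)$, which are the translated judgmental equations. Applying $\psi$ to the computation rule of $\sigma$ on paths gives
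$$\mathsf{apd}^R(\sigma,\overline{\mathsf{glue}}(c))=z(c).$$
By the definition of $z(c)$, this is a dependent path to $h^R(c)$ over $(\beta_0(c_0),\beta_1(c_1))$. That is the translation of the remaining computation rule. ∎

## 3. Positive families

### 3.1 Invertibility along a line

**Definition 3.1.** A family $A$ is *$\varepsilon$-invertible* along $\gamma$ if $\partial_\varepsilon:\overline A_\gamma\to A(\gamma_\varepsilon)$ is an equivalence. When $A$ is $0$-invertible we put $\gamma_!:=\partial_1\circ\partial_0^{-1}:A(\gamma_0)\to A(\gamma_1)$.

If $A$ is $0$-invertible along $\gamma$ and $t:\prod_\Gamma A$ is closed, the line $\overline t_\gamma$ shows that
$$\gamma_!(t(\gamma_0))=t(\gamma_1). \tag{3.1}$$

**Lemma 3.2.** *Fix a line $\gamma$ and $\varepsilon\in\{0,1\}$.*

1. *If $A$ is $\varepsilon$-invertible, then so is $a=b$ for any terms $a,b$ of $A$.*
2. *A pushout of three $\varepsilon$-invertible families, along any maps, is $\varepsilon$-invertible.*
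3. *Suppose $B$ is $\varepsilon$-invertible along $(\gamma,a)$ for all $a:\overline A_\gamma$. If $A$ is $\varepsilon$-invertible, then so is $\sum_AB$. If $A$ is $(1-\varepsilon)$-invertible, then $\prod_AB$ is $\varepsilon$-invertible.*

*Proof.* Part (1) follows from (R3), since an equivalence induces equivalences of identity types. For (2), Theorem 2.1 and (R3) show that $\partial_\varepsilon$ is the map of pushouts induced by three equivalences. The first half of (3) follows from (R1).

For the second half, take $\varepsilon=0$; the other case is symmetric. By (R2), the fibre of $\partial_0$ over $f_0$ is
$$\textstyle\sum_{f_1}\prod_{a:\overline A}B^R_a(f_0a_0,f_1a_1).$$
Since $a\mapsto a_1$ is an equivalence, this is equivalent to $\prod_{a:\overline A}\sum_{b_1}B^R_a(f_0a_0,b_1)$. That is a product of contractible types. ∎

In particular, a type $F\to_*G$ of pointed functions is $\varepsilon$-invertible if $F$ is $(1-\varepsilon)$-invertible and $G$ is $\varepsilon$-invertible.

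**Definition 3.3.** Let $\Xi$ be a closed type with distinguished families $A_1,\dots,A_n:\Xi\to\mathcal U$, called its *variables*. A family $G$ over $\Xi$ is *positive* if, for each $\varepsilon$, it is $\varepsilon$-invertible along every line along which all the variables are. A closed type $K$ is *discrete* if both maps $\partial_\varepsilon:\overline K\to K$ are equivalences.

The variables are positive, as are constant families at discrete types. By Lemma 3.2, positive families are closed under Σ-types, identity types, pushouts, and Π-types with discrete domain. They are also closed under reindexing along functions that preserve the variables. The *terms* occurring in identity types and pushouts are unrestricted.

Thus $0$, $1$, finite sets and spheres are discrete. Suspensions, joins, smash products, loop spaces and all their composites are positive. In $\mathsf P$, discreteness is the bridge-discreteness of [CH21].

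For $u:A_0\to A_1$, let $\mathsf{Gr}(u)$ be the line given by (R4) for the relation $ua_0=a_1$. The tautological family is $0$-invertible along it, and also $1$-invertible if $u$ is an equivalence. By (R2), functions $g_0$ and $g_1$ are related over $\mathsf{Gr}(u)$ and $\mathsf{Gr}(u')$ whenever $u'\circ g_0\sim g_1\circ u$.

### 3.2 The Yoneda lemma

**Lemma 3.4.** *Let $p:\Xi\to\Gamma$ and $s,c:\Gamma\to\Xi$ be closed functions with $p\circ c\equiv\mathrm{id}$. Let $\iota_\xi$ be a closed family of lines from $s(p\xi)$ to $\xi$. Suppose that a family $H$ over $\Xi$ is $0$-invertible along every $\iota_\xi$ and $1$-invertible along every $\iota_{c\gamma}$. Then restriction*
$$c^*:\textstyle\prod_\Xi H\to\prod_\Gamma H\circ c$$
*is a weak equivalence.*

*Proof.* The maps $(\iota_{c\gamma})_!$ are equivalences, so we can define
$$e(u)(\xi):=(\iota_\xi)_!\,\big((\iota_{cp\xi})_!\big)^{-1}\,u(p\xi).$$
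Clearly $c^*e(u)=u$. For closed $t$, equation (3.1) gives
$$(\iota_{cp\xi})_!\,t(sp\xi)=t(cp\xi),\qquad(\iota_\xi)_!\,t(sp\xi)=t(\xi),$$
and hence $e(c^*t)=t$. In $\mathsf P$ this completes the proof.

In $\mathsf H$ we have shown that $|c^*|$ is bijective on $\pi_0$. For closed $t$ and $t'$, the family $\xi\mapsto(t\xi=t'\xi)$ again satisfies the hypotheses, by Lemma 3.2(1). Under function extensionality, its restriction map is $\mathsf{ap}_{c^*}$. By induction on the dimension, simultaneously for all $H$, the map $|c^*|$ is bijective on every homotopy group at every basepoint. ∎

**Theorem 3.5.** *Let $K_1,\dots,K_n:\mathcal U$ be discrete. Let $G$ be a positive family over*
$$\Xi:=\textstyle\sum_{\vec A:\mathcal U^n}\prod_m(K_m\to A_m).$$
*Then evaluation $\prod_\Xi G\to G(\vec K,\vec{\mathrm{id}})$ is a weak equivalence.*

*Proof.* Apply Lemma 3.4 with $\Gamma:=1$, and with $s$ and $c$ both picking out $(\vec K,\vec{\mathrm{id}})$. Let $e_m:=\partial_1\partial_0^{-1}$, an automorphism of $K_m$. For $\xi=(\vec A,\vec f)$, let the type components of $\iota_\xi$ be $\mathsf{Gr}(f_m\circ e_m)$.

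By (R2), relating $\mathrm{id}$ to $f_m$ requires $f_m(e_mk_0)=f_m(k_1)$ for each $k:\overline{K_m}$. This holds because $e_mk_0=k_1$. The variables are $0$-invertible along $\iota_\xi$, and also $1$-invertible when $\xi=(\vec K,\vec{\mathrm{id}})$. Positivity gives the same for $G$. ∎

The second application is the source of coherent naturality. For pointed families $F,G$ over $\mathcal U_*^n$, put
$$\mathsf{Poly}(F,G):=\textstyle\prod_{\vec A:\mathcal U_*^n}\big(F(\vec A)\to_*G(\vec A)\big).$$
Let $M_k$ be the type of chains $A_0\to_*\dots\to_*A_k$ in $\mathcal U_*$. For $\mathbf A:M_k^n$, write $\mathbf A_i:\mathcal U_*^n$ for the tuple of types in position $i$.

**Theorem 3.6.** *Let $F$ and $G$ be positive pointed families over $\mathcal U_*^n$, and let $i\le i'\le k$. Restriction to constant chains is a weak equivalence*
$$\textstyle\prod_{\mathbf A:M_k^n}\big(F(\mathbf A_i)\to_*G(\mathbf A_{i'})\big)\longrightarrow\mathsf{Poly}(F,G).$$

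*Proof.* By contracting singletons, we may present $M_k$ as the type of unpointed chains with a point of $A_0$. Each $A_l$ is then based at the image of that point. We apply Lemma 3.4 with $\Xi:=M_k^n$, $\Gamma:=\mathcal U_*^n$ and $p(\mathbf A):=\mathbf A_i$, and with $c$ forming constant chains. The remaining data are defined one coordinate at a time.

For a pointed type $B$, let $s(B)$ be the chain
$$1\to\dots\to1\to B=\dots=B$$
in which $B$ first appears in position $i$, entered at its basepoint. There is a ladder from $sp(A)$ to $A$. Its rung $u_l$ is the basepoint $1\to A_l$ for $l<i$, and the composite $A_i\to A_l$ for $l\ge i$. The squares commute, and the point is preserved, by reflexivity. So the lines $\mathsf{Gr}(u_l)$ assemble to a line $\iota_A$.

Since $u_i$ is the identity, $F(\mathbf A_i)$ is both $0$- and $1$-invertible along $\iota_{\mathbf A}$. The family $G(\mathbf A_{i'})$ is $0$-invertible. It is also $1$-invertible when $\mathbf A$ is constant, since $u_{i'}$ is then the identity. Lemma 3.2 now gives the hypotheses of Lemma 3.4. ∎

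## 4. The smash product

Following [CH21, §3.4], we take $A\wedge B$ to be the pushout of $1+1\leftarrow A+B\to A\times B$, where the right-hand map includes the two axes. We write $\langle a,b\rangle$ for the image of a pair, and base $A\wedge B$ at the pair of basepoints. We use one standard fact [vD18, §4.3]: restriction to pairs underlies a pointed equivalence
$$(A\wedge B\to_*C)\simeq_*(A\to_*B\to_*C). \tag{4.1}$$
Its naturality will not be needed.

A *word* is an expression built by $\wedge$ from $S^0$ and pointed variables $A_1,\dots,A_n$. The occurrences of variables in a word $w$ form a finite set $I$, in which each occurrence is *labelled* by its variable. Given an element $a_i$ of the appropriate variable for each $i\in I$, iterated pairing gives a *tuple* $\langle a_i\rangle_{i\in I}:w$. Here we put the non-base point at each copy of $S^0$.

For labelled sets $J$ and $I$, write $\mathrm{Hom}(J,I)$ for the label-preserving functions and $\mathrm{Surj}(J,I)$ for the surjective ones.

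**Theorem 4.1.** *Let $w$ and $v$ be words with occurrence sets $I$ and $J$. For every $\sigma\in\mathrm{Surj}(J,I)$ there is a closed term $\sigma^*:\mathsf{Poly}(w,v)$ with*
$$\sigma^*\langle a_i\rangle_{i\in I}=\langle a_{\sigma j}\rangle_{j\in J}.$$
*Together with the constant function, these terms define a weak equivalence*
$$\mathrm{Surj}(J,I)_+\longrightarrow\mathsf{Poly}(w,v).$$

So $\mathsf{Poly}(w,v)$ is a finite set in $\mathsf P$. For each closed $t:\mathsf{Poly}(w,v)$, the theory $\mathsf H$ proves that $t$ is constant or one of the $\sigma^*$. For example, the polymorphic endofunctions of $A\wedge A$ are the constant, the identity and the swap.

We first treat an arbitrary positive target $G$. For $L\subseteq I$, let $L_m$ be the part of $L$ labelled by $A_m$, and put
$$K_L:=((L_1)_+,\dots,(L_n)_+):\mathcal U_*^n,\qquad V_L:=\textstyle\prod_{\vec A:\mathcal U_*^n}\prod_{(a_i)_{i\in L}}G(\vec A).$$
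For $i\in L$, let $\rho_i:V_L\to V_{L\setminus i}$ substitute the basepoint for $a_i$. Restriction to tuples is a map $\mathsf{Poly}(w,G)\to V_I$.

**Lemma 4.2.** *Let $G$ be a positive pointed family over $\mathcal U_*^n$.*

1. *Evaluation at $K_L$, with $a_i:=i$, is a weak equivalence $V_L\to G(K_L)$.*
2. *If $G(K_L)$ is contractible for all $L\subsetneq I$, then $\mathsf{Poly}(w,G)\to V_I$ is a weak equivalence.*
3. *If every $G(K_L)$ is a set, then $|\mathsf{Poly}(w,G)|\to|V_I|$ is an embedding. Its image is the common kernel of the maps $|\rho_i|$ for $i\in I$.*

*Proof.* To give a basepoint of $A_m$ and elements indexed by $L_m$ is to give a function $(L_m)_+\to A_m$. So (1) is an instance of Theorem 3.5.

For a list $I'=(i_1,\dots,i_r)$ of distinct occurrences outside $L$, write $A_i$ for the variable at occurrence $i$, and put
$$T(L,I'):=\textstyle\prod_{\vec A}\prod_{(a_i)_{i\in L}}\big(A_{i_1}\to_*\dots\to_*A_{i_r}\to_*G\big).$$
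Then $T(L,\emptyset)=V_L$. By (4.1) and induction on $w$, we have $T(\emptyset,I)\simeq\mathsf{Poly}(w,G)$. The definition of pointed functions and function extensionality give a fibre sequence
$$T(L,(i,I'))\longrightarrow T(L\cup i,I')\xrightarrow{\ \rho_i\ }T(L,I'),$$
which $|{-}|$ preserves. Forgetting all proofs of pointedness gives maps $T(L,I')\to V_{L\cup I'}$ that commute with the $\rho_i$.

We argue by induction on the length of $I'$. The base case is (1), and the step is the fibre sequence.

- Under the hypothesis of (2), the space $|T(L,I')|$ is contractible if $L\cup I'\ne I$. Otherwise it maps by an equivalence to $|V_I|$.
- Under the hypothesis of (3), the space $|T(L,I')|$ embeds in the set $|V_{L\cup I'}|$ as the common kernel of the $|\rho_i|$ for $i\in I'$. The step uses that the fibre of a map of pointed sets is its kernel.

Taking $L=\emptyset$ and $I'=I$ proves both claims. ∎

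*Proof of Theorem 4.1.* By (4.1), pointed functions $X_+\wedge Y_+\to_*C$ correspond to functions $X\times Y\to C$. Hence pairing gives $(X\times Y)_+\simeq_*X_+\wedge Y_+$. Iterating, we obtain
$$\mathrm{Hom}(J,L)_+\simeq_*v(K_L),\qquad\sigma\mapsto\langle\sigma j\rangle_{j\in J}.$$
In particular Lemma 4.2(3) applies to $G:=v$.

Define $\tau_L:\mathrm{Hom}(J,L)_+\to V_L$ to send $\sigma$ to $\lambda\vec A.\lambda\vec a.\langle a_{\sigma j}\rangle_j$, and the basepoint to the constant function. Its composite with evaluation is the equivalence above. So $\tau_L$ is a weak equivalence by Lemma 4.2(1).

A tuple with a basepoint among its entries is equal to the basepoint. It follows by a finite case analysis that $\rho_i\circ\tau_I\sim\tau_{I\setminus i}\circ\chi_i$, where
$$\chi_i:\mathrm{Hom}(J,I)_+\to\mathrm{Hom}(J,I\setminus i)_+$$
sends $\sigma$ to the basepoint if $i$ is in its image, and to $\sigma$ otherwise.

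The common kernel of the $\chi_i$ is $\mathrm{Surj}(J,I)_+$, and $|{-}|$ preserves this finite limit. By Lemma 4.2(3), each $\tau_I(\sigma)$ with $\sigma$ surjective lifts to a closed term $\sigma^*$. The resulting map $|\mathrm{Surj}(J,I)_+|\to|\mathsf{Poly}(w,v)|$ is a map over $|V_I|$ between two embeddings with the same image. So it is an equivalence. ∎

Say that a word *lists* $S\subseteq\{1,\dots,n\}$ if the variables indexed by $S$ occur exactly once in it and no others occur. Suppose $w$ and $v$ both list $S$. Then $v(K_L)$ is contractible for $L\subsetneq S$, so Lemma 4.2(1,2) shows that evaluation at $K_S$ and its tuple $\langle i\rangle_{i\in S}$ is a weak equivalence
$$\mathsf{ev}:\mathsf{Poly}(w,v)\to v(K_S)\simeq S^0. \tag{4.2}$$

**Corollary 4.3.** *If $w$ and $v$ list the same set, then $\big|\prod_{\vec A}(w\simeq_*v)\big|$ is contractible.*

*Proof.* Theorem 4.1 gives maps in both directions that preserve tuples. Their composites have the same value under (4.2) as the identity, so the maps are mutually inverse.

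Being an equivalence is a proposition, so the space in question embeds in the set $|\mathsf{Poly}(w,v)|$. A pointed equivalence $S^0\simeq_*S^0$ fixes the non-base point. So all points of this space have the same value under (4.2). ∎

Here is what this says in $\mathsf H$. Put $T_0:=\prod_{\vec A}(w\simeq_*v)$. Having defined $T_r$, choose any closed terms $p,q:T_r$ and put $T_{r+1}:=(p=q)$. Then *every $T_r$ has a closed term*. The pentagon and hexagon are instances of $T_1$, and the higher associahedra are instances of the later stages.

The method also computes types that are not sets.

**Corollary 4.4.** *Let $X$ and $Y$ be discrete pointed types, and let $w$ and $v$ list the same set. There is a weak equivalence*
$$\mathsf{Poly}(w\wedge X,\,v\wedge Y)\to(X\to_*Y).$$
*In particular, there is one from $\mathsf{Poly}(w\wedge S^k,v\wedge S^l)$ to $\Omega^kS^l$.*

*Proof.* By (4.1), the source is $\mathsf{Poly}(w,G)$ for the positive family $G:=(X\to_*v\wedge Y)$. We have $1\wedge Y\simeq1$ and $S^0\wedge Y\simeq_*Y$. Apply Lemma 4.2(1,2). ∎

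**Remark 4.5.** Other higher inductive sources can be handled in the same way. The type $\prod_{\vec A}(F\to G)$ turns pushouts in $F$ into pullbacks. Suppose $F$ is glued from finitely many families $\prod_m(K_m\to A_m)$, with the $K_m$ discrete, and $G$ is positive. Then Theorem 3.5 presents $|\prod_{\vec A}(F\to G)|$ as a finite limit of the spaces $|G(\vec K)|$.

For instance, let $F$ and $G$ be iterated joins of the same distinct unpointed variables. Since products distribute over pushouts, $F$ is glued from nonempty products of distinct variables. Each corresponding $G(\vec K)$ is a join of copies of $0$ and $1$ with at least one $1$, and is contractible. So the space of polymorphic functions from $F$ to $G$ is contractible.

**Corollary 4.6.** *In $\mathsf P$, the map of [CH21, Lemma 3.25], from the smash product of the graph types of $f$ and $g$ to the graph type of $f\wedge g$, is an equivalence.*

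*Proof.* Call the map $h$. It is the identity at both endpoints. Its source and target are $0$-invertible by Lemma 3.2, so $\overline h$ is an equivalence.

For a line $b$ in the target, let $Z$ be the fibre of $h$ over $b$. By (R1) and (R3), the type $\overline Z$ is a fibre of $\overline h$. So $\overline Z$ and both endpoints of $Z$ are contractible, and hence so is every $Z^R(z_0,z_1)$. By (R1)–(R3), any two endpoint proofs of $\mathsf{isContr}(Z)$ are then related. Finally, (R2) yields a line in the type $\prod_b\mathsf{isContr}(Z)$, which we may apply to any bridge term. ∎

**Remark 4.7.** The restriction to closed terms in $\mathsf H$ is necessary. The following variant of [UF13, Exercise 6.9] shows why. Assume excluded middle. For pointed $X$, let $t_X$ exchange the two non-base points if $X$ is a three-element set, and let it be the identity otherwise. If $w$ lists a nonempty set, then $\lambda\vec A.\,t_{w(\vec A)}$ is neither the identity nor constant. So $\mathsf H$ cannot prove the internal form of Theorem 4.1 or Corollary 4.3 unless it refutes excluded middle.

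## 5. Coherence in plain homotopy type theory

From now on we work with $\mathsf H$ and its ∞-category $\mathcal C$.

An ∞-category internal to $\mathcal C$ is a complete Segal object [Rez01]. This is a simplicial object $M$ such that $\mathrm{Map}(T,M_\bullet)$ is a complete Segal space for every $T$. A symmetric monoidal structure is a functor from the category $\mathrm{Fin}_*$ of finite pointed sets to complete Segal objects, such that the inert maps exhibit its value at $\langle n\rangle$ as the $n$-th power of its value at $\langle1\rangle$.

### 5.1 The symmetric monoidal structure

We first describe the underlying operations. Let $w$ and $v$ list $S$, and let $i\le i'\le k$. Call a closed term
$$t:\textstyle\prod_{\mathbf A:M_k^n}\big(w(\mathbf A_i)\to_*v(\mathbf A_{i'})\big) \tag{5.1}$$
*standard* if $t\langle a_m\rangle_{m\in S}=\langle f_ma_m\rangle_{m\in S}$ is provable, where $f_m$ is the composite from position $i$ to position $i'$ in the $m$-th chain.

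Standard terms exist: compose the equivalence of Corollary 4.3 with the usual action of $\wedge$ on pointed maps. They are closed under composition.

For $\theta:[l]\to[k]$ in the simplex category $\Delta$, a *smash chain of shape $(\theta,S)$* is a closed function $M_k^n\to M_l$ of the form
$$\mathbf A\ \longmapsto\ \big(w_0(\mathbf A_{\theta0})\xrightarrow{t_1}w_1(\mathbf A_{\theta1})\to\cdots\xrightarrow{t_l}w_l(\mathbf A_{\theta l})\big),$$
where each $w_r$ lists $S$ and each $t_r$ is standard. For $\phi:\langle n\rangle\to\langle n'\rangle$ in $\mathrm{Fin}_*$, let
$$N(\theta,\phi):M_k^n\to M_l^{n'}$$
be a function whose $r$-th component is a smash chain of shape $(\theta,\phi^{-1}(r))$.

**Theorem 5.1.** *The assignments $([k],\langle n\rangle)\mapsto M_k^n$ and $(\theta,\phi)\mapsto N(\theta,\phi)$ define a functor*
$$N:\Delta^{\mathrm{op}}\times\mathrm{Fin}_*\to h\mathcal C.$$
*The space of lifts of $N$ to $\mathcal C$ is contractible, and any lift defined on a simplicial subset of the nerve of $\Delta^{\mathrm{op}}\times\mathrm{Fin}_*$ extends to the whole. Every lift is a symmetric monoidal ∞-category internal to $\mathcal C$. Its objects are $\mathcal U_*$, its morphisms are the pointed functions, and its tensor product is $\wedge$.*

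**Lemma 5.2.** *If $\Phi$ and $\Psi$ are smash chains of the same shape, then $|\Phi=\Psi|$ is contractible.*

*Proof.* By Theorem 3.6 and (4.2), the space of terms of type (5.1) is equivalent to the set $|S^0|$. The equivalence evaluates at the constant chain on $K_S$. Standard terms evaluate to the non-base point, so they form a single contractible component.

When $i=i'$, this component consists exactly of the closed families of equivalences, by the argument of Corollary 4.3.

Let $\Phi$ have data $(w_r,t_r)$ and $\Psi$ have data $(w'_r,t'_r)$. By univalence and function extensionality, an identification $\Phi=\Psi$ consists of:

- families of pointed equivalences $e_r:w_r(\mathbf A_{\theta r})\simeq_*w'_r(\mathbf A_{\theta r})$ for $0\le r\le l$;
- identifications $e_r\circ t_r=t'_r\circ e_{r-1}$ for $1\le r\le l$.

The space of choices of each $e_r$ is contractible, and each $e_r$ is standard. Both sides of each remaining equation are then standard, so the space of identifications between them is contractible too. ∎

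*Proof of Theorem 5.1.* Smash chains of every shape exist, and by Lemma 5.2 the homotopy class of $N(\theta,\phi)$ does not depend on the choices made. Each component of the identity function is a smash chain.

Now compose $N(\theta,\phi)$ with a smash chain of shape $(\theta',S')$. The resulting types are words obtained by substitution, and they list $\phi^{-1}(S')$. The connecting maps are standard, as one sees by applying them to nested tuples. So the composite is a smash chain of shape $(\theta\theta',\phi^{-1}(S'))$. Hence $N$ is a functor.

By Lemma 5.2, the component of $\mathrm{Map}(M_k^n,M_l^{n'})$ containing $N(\theta,\phi)$ has a contractible loop space, and so is contractible. Write $\mathcal J:=\Delta^{\mathrm{op}}\times\mathrm{Fin}_*$ and consider the projection
$$\mathcal J\times_{h\mathcal C}\mathcal C\longrightarrow\mathcal J.$$
It is an isofibration, being a pullback of $\mathcal C\to h\mathcal C$, and it is surjective on objects. On mapping spaces, its fibres are the contractible components just described. It is therefore a trivial fibration of simplicial sets. Its sections are the lifts of $N$, and the two claims about lifts follow.

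It remains to check the Segal and completeness conditions for a lift. The inert maps of $\mathrm{Fin}_*$ go to the projections $M_k^n\to M_k$, which gives the condition in that variable.

The simplicial operators go to the evident maps that delete, compose and repeat. A commuting square of such maps has an essentially unique witness, because the relevant component of the mapping space is contractible. So we may test the conditions using the evident squares. The Segal maps $M_{k+1}\to M_k\times_{M_0}M_1$ are equivalences by the definition of chains.

Completeness asks that
$$M_0\to M_3\times_{M_1\times M_1}(M_0\times M_0)$$
be an equivalence, where the pullback is taken along the edges $02$ and $13$. By univalence, the target is the type of chains $(f,g,h)$ in which $gf$ and $hg$ are equivalences. In such a chain all three maps are equivalences, and univalence identifies the type of these chains with $M_0$. ∎

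### 5.2 Functors and natural transformations

Let $M$ now denote the complete Segal object of Theorem 5.1. A *functor* $M^n\to M$ is a map of simplicial objects, and a *natural transformation* is a map $M^n\to M^{\Delta^1}$. The cotensor exists because $\mathcal C$ has finite limits. Both notions include coherence data in all dimensions.

**Theorem 5.3.** *For every positive closed $F:\mathcal U_*^n\to\mathcal U_*$, the space of functors $M^n\to M$ with object part $F$ is contractible. If $F$ and $G$ are positive, the forgetful map*
$$\mathrm{Nat}(F,G)\longrightarrow|\mathsf{Poly}(F,G)|$$
*from the space of natural transformations between the corresponding functors is an equivalence.*

We use a general lemma. Let $X$ and $Y$ be simplicial objects in $\mathcal C$, with vertex maps $v_i:X_k\to X_0$, and let $\alpha:X_0\to Y_0$. For $\theta:[l]\to[k]$, let $Z_\theta$ be the fibre of
$$\mathrm{Map}(X_k,Y_l)\longrightarrow\mathrm{Map}(X_k,Y_0)^{l+1}$$
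over $(\alpha v_{\theta0},\dots,\alpha v_{\theta l})$.

**Lemma 5.4.** *Suppose that, for every $\theta:[l]\to[k]$, restriction along the degeneracy $X_0\to X_k$ is an equivalence $Z_\theta\to Z_{[l]\to[0]}$. Then the fibre of $\mathrm{Map}(X,Y)\to\mathrm{Map}(X_0,Y_0)$ over $\alpha$ is contractible.*

*Proof.* Let $\mathcal T$ be the twisted arrow category of $\Delta$. Its objects are the maps $\theta:[l]\to[k]$, and a morphism $\theta\to\theta'$ is a factorization of $\theta'$ as
$$[l']\to[l]\xrightarrow{\theta}[k]\to[k'].$$
The end formula for natural transformations [GHN17, §5] gives $\mathrm{Map}(X,Y)\simeq\lim_{\mathcal T}\mathrm{Map}(X_k,Y_l)$. Apply it also to the $0$-coskeleton of $Y$, whose $l$-th term is $Y_0^{l+1}$ and for which the mapping space from $X$ is $\mathrm{Map}(X_0,Y_0)$. Taking fibres shows that the space in the statement is $\lim_{\mathcal T}Z$.

The projection $\pi:\mathcal T\to\Delta^{\mathrm{op}}$, $\theta\mapsto[l]$, has a right adjoint $R$ sending $[l]$ to $[l]\to[0]$. The hypothesis says that the unit induces an equivalence $Z\simeq ZR\pi$. Restriction along a left adjoint does not change limits, since the relevant comma categories have terminal objects. As $[0]$ is initial in $\Delta^{\mathrm{op}}$, we get
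$$\lim\nolimits_{\mathcal T}Z\simeq\lim\nolimits_{\Delta^{\mathrm{op}}}ZR\simeq Z_{\mathrm{id}_{[0]}}.$$
The last space is a fibre of an identity map, and so is contractible. ∎

*Proof of Theorem 5.3.* For $T\in\mathcal C$, let $\mathcal M(T)$ be the ∞-category presented by $\mathrm{Map}(T,M_\bullet)$. Its objects are closed families $T\to\mathcal U_*$. The mapping space from $F$ to $G$ is $|\prod_T(F\to_*G)|$, naturally in $T$.

Take $X:=M^n$ and $Y:=M^{\Delta^q}$, with $q\in\{0,1\}$. Let $\alpha:X_0\to Y_0$ be a positive family $F$ if $q=0$, and a closed term of $\mathsf{Poly}(F,G)$ with $F,G$ positive if $q=1$. By the Segal condition,
$$Z_\theta\simeq\prod_{r=1}^{l}\mathrm{Map}_{\mathcal M(X_k)^{\Delta^q}}\big(\alpha v_{\theta(r-1)},\,\alpha v_{\theta r}\big).$$
The map in the hypothesis of Lemma 5.4 is induced on each factor by the restriction functor $\mathcal M(X_k)\to\mathcal M(X_0)$.

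Put $i:=\theta(r-1)$ and $i':=\theta r$, so that $i\le i'$. For $q=0$ the $r$-th factor is $\mathrm{Map}(Fv_i,Fv_{i'})$. For $q=1$ it is the pullback
$$\mathrm{Map}(Fv_i,Fv_{i'})\times_{\mathrm{Map}(Fv_i,Gv_{i'})}\mathrm{Map}(Gv_i,Gv_{i'}).$$
By Theorem 3.6, restriction is an equivalence on each of these mapping spaces. So Lemma 5.4 applies in both cases.

The case $q=0$ is the first claim. For the second, consider the square
$$\begin{array}{ccc}
\mathrm{Map}(X,M^{\Delta^1})&\longrightarrow&\mathrm{Map}(X_0,M_1)\\
\downarrow&&\downarrow\\
\mathrm{Map}(X,M)^2&\longrightarrow&\mathrm{Map}(X_0,M_0)^2.
\end{array}$$
Over the component of $(F,G)$ in the lower right corner, both horizontal maps have contractible fibres. They therefore induce an equivalence between the vertical fibres, which are $\mathrm{Nat}(F,G)$ and $|\mathsf{Poly}(F,G)|$. ∎

Theorem 5.3 requires no cell decomposition of the source. It shows, for example, that any closed pointed function $\Omega\Sigma A\to_*\Omega\Sigma(A\wedge A)$ polymorphic in $A$ is natural with all coherences, however it was constructed.

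## 6. Related and future work

### 6.1 Related work

The idea of probing a polymorphic function out of a smash product by graph relations and booleans is Cavallo and Harper's [CH21]. Lemma 4.2 extends their argument to arbitrary positive targets and to all higher paths. In classical language, it computes a cross effect of the target functor. The modal theory of [Cav21] makes parametric proofs available to a non-parametric mode, whereas our proofs in $\mathsf H$ add nothing to the theory.

The closest precedents for our use of closed terms are due to Lasson [Las14] and Uemura [Uem17]. Lasson shows by parametricity that the definable groupoid laws of identity types are canonical. Uemura proves an abstraction theorem with univalence and spheres. He also shows that a type and its Church encoding have the same homotopy groups of closed terms. Theorem 3.5 generalizes that result, and the induction through identity types in Lemma 3.4 follows his argument. He notes that general higher inductive types appear to require indexed ones in the relational model. Section 2.2 shows that, for pushouts, the theory already contains what is needed. The model underlying the translation is an instance of Shulman's inverse diagrams [Shu15].

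Section 2.1 uses $\mathsf{Gel}_{\boldsymbol x}(1,1,-)$ as a right adjoint to the formation of lines. This is the transpension of Nuyts and Devriese [ND24], and the idea that it yields preservation of colimits comes from their work. Presenting parametricity by total types with two endpoint maps follows Altenkirch, Chamoun, Kaposi and Shulman [ACKS24]. Van Muylder, Nuyts and Devriese [VND24] develop a general method for computing bridge types, and Aberlé [Abe24] applies a cohesive form of parametricity to induction principles for higher inductive types. Our $0$-invertibility and Yoneda lemma are modelled on the covariant families of Riehl and Shulman [RS17], although we use no directed interval.

Classically, the smash product is the unique colimit-preserving symmetric monoidal structure on pointed spaces with unit $S^0$ [Lur17, §4.8.2]. The existence part of Theorem 5.1 could presumably also be approached by abstract arguments about pointed objects in the slices of $\mathcal C$. Such arguments would concern transformations already known to be coherently natural. Corollary 4.3 and Theorem 5.3 apply to all closed terms, including associators and pentagons constructed by hand.

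### 6.2 Future work

The dimensions in Theorem 5.1 are indexed in the metatheory. We leave open Brunerie's question [Bru16, §4.1] of defining a fully coherent symmetric monoidal structure by a single type. Our statements about all closed terms concern $\mathsf H$. The coherences themselves pass to any theory or model that interprets $\mathsf H$, but classifying the closed terms of plain cubical type theory would require an abstraction theorem for that theory.

For smash words, $\mathsf P$ and $\mathsf H$ yield the same classification. It would be interesting to know whether $\mathsf P$ is conservative over $\mathsf H$ for all types $\mathsf{Poly}(F,G)$ with $F$ and $G$ built from the positive type formers of $\mathsf H$. We have not proved this.
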